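# A short proof of the lacunary bound for twisted bilinear spherical averages

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Bhojak, Choudhary and Shrivastava on the lacunary maximal function of twisted bilinear spherical averages, in all dimensions and for all of their exponents. The main difficulty is a trilinear smoothing inequality for the circle. We prove it by translating one input relative to the other. The squared $L^2$ norm of a linearised average is then small in the mean, by Plancherel's theorem, and varies slowly with the translation, by the Mellin transform. Hence it is small everywhere. An absorption argument then gives the maximal estimate.

## 1. Introduction

Let $\sigma$ be the normalised surface measure on $S^{2d-1}\subset\mathbb R^d\times\mathbb R^d$, $d\ge1$. For functions on $\mathbb R^d\times\mathbb R^d$ put
$$A_t(f,g)(x,y)=\int f(x+tu,y)\,g(x,y+tv)\,d\sigma(u,v),\qquad A=A_1 .$$
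Throughout, $1/p=1/p_1+1/p_2$, and $(\xi,\eta)$ is the frequency dual to $(x,y)$. Let $\Omega_d$ be the interior of the convex hull of
$$(0,0),\quad(1,0),\quad\big(1,\tfrac{d-1}d\big),\quad\big(\tfrac{2d}{2d+1},\tfrac{2d}{2d+1}\big),\quad\big(\tfrac{d-1}d,1\big),\quad(0,1).$$

**Theorem 1.** *If $(1/p_1,1/p_2)\in\Omega_d$, then*
$$\Big\|\sup_{j\in\mathbb Z}|A_{2^j}(f,g)|\Big\|_p\lesssim\|f\|_{p_1}\|g\|_{p_2}.$$

**Theorem 2.** *If $(1/p_1,1/p_2)\in\Omega_d$, there is $c>0$ such that*
$$\|A(f,g)\|_p\lesssim\lambda^{-c}\|f\|_{p_1}\|g\|_{p_2}$$
*whenever $\lambda>0$, $\operatorname{supp}\hat f\subset\{\lambda/4\le|\xi|\le4\lambda\}$ and $\operatorname{supp}\hat g\subset\{|\eta|\le4\lambda\}$. The same holds with the roles of $(f,\xi)$ and $(g,\eta)$ exchanged.*

Theorem 1 is the main theorem of Bhojak, Choudhary and Shrivastava [BCS, Theorem 1.2]. For $d\ge2$ the range is theirs. For $d=1$ it contains theirs, which has the vertices $(\frac12,0),(0,\frac12)$ in place of $(1,0),(0,1)$. The case $d=1$, $p_1=p_2=2$ of Theorem 2 is their trilinear smoothing inequality [BCS, Theorem 1.3]. Their Theorem 1.1, on the supremum over all $t>0$, is independent of these results. We treat it in the appendix for completeness.

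### Previous proofs

The proof of the smoothing inequality in [BCS] follows Christ, Durcik and Roos [CDR] and Chen and Guo [CG]. It uses:

- a decomposition into small squares, and a dyadic decomposition near the points where the circle has a horizontal or vertical tangent;
- a splitting of each input into structured and uniform parts;
- local Fourier series and a counting argument for the uniform parts;
- a sublevel set estimate with measurable coefficients for the structured parts.

Theorem 1 is then deduced with a fibrewise bilinear Calderón–Zygmund decomposition.

The simplest previous route to the smoothing inequality that we know of is due to Hsu and Lin [HL]. They bound a general fibrewise bilinear multiplier by two Gowers-type quantities of its symbol. They estimate these by stationary phase and by van der Corput's lemma for once- and twice-differenced phases. The degenerate points of the circle are handled by tracking the dependence of the constants. Their method covers general plane curves, gives the decay $\lambda^{-1/20}$ up to a logarithm on nondegenerate arcs, and also yields lacunary maximal estimates. We treat only the sphere and do not optimise $c$.

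### What is new

Our contribution is the proof. We make the quantity to be estimated the value at $w=0$ of a nonnegative function $\Phi(w)$, where $w$ is a translation of $f$ alone. Integration in $w$ decouples $f$ from $g$. The Fourier transform of $\Phi$ is an average of bilinear forms that the Mellin transform diagonalises exactly.

None of the four items above is needed, and neither are Gowers-type norms of a symbol or stationary phase expansions. There is one explicit oscillatory integral in one variable, and we integrate it by parts once. The whole circle is treated at the same time. In the passage to Theorem 1, a pointwise truncation replaces the Calderón–Zygmund decomposition.

Several ingredients have precedents. Linearising the curve below the scale $\lambda^{-1/2}$ and passing to multiplicative derivatives are ideas from [CDR]. Squaring the average and treating the zero frequency separately appears over finite fields in [DLS, HLY]. Section 4 is a version of the bootstrap of Nagel, Stein and Wainger [NSW], in the form due to Christ (see [Ca]). For multilinear bootstrapping see also [CLS].

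### Conventions and classical tools

We write $\hat h(\zeta)=\int h(z)e^{-iz\cdot\zeta}dz$. **An operator on $\mathbb R^d$ acts on the first input in the variable $x$, and on the second input in the variable $y$.** Its $L^q$ bounds transfer by Fubini's theorem. We write $M$ for the Hardy–Littlewood maximal operator and $S_r$ for the mean over spheres of radius $r$ in $\mathbb R^d$.

Sections 3 and 4 use the Hardy–Littlewood and Littlewood–Paley theorems and the following facts. Section 2 uses none of them.

- **(F1)** Convolution with $\sigma$ maps $L^{(2d+1)/(2d)}(\mathbb R^{2d})$ to $L^{2d+1}(\mathbb R^{2d})$ [Str, L].
- **(F2)** For $d\ge2$, the operator $S_*h=\sup_rS_r|h|$ is bounded on $L^q(\mathbb R^d)$ for $q>d/(d-1)$ [S, B2].
- **(F3)** If $\mu$ is a compactly supported probability measure with $|\hat\mu(\xi)|\lesssim|\xi|^{-a}$ for some $a>0$, then $h\mapsto\sup_j\int|h(\cdot+2^ju)|\,d\mu(u)$ is bounded on $L^q$ for $q>1$ [DR].
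- **(F4)** Bilinear Riesz–Thorin interpolation holds for input exponents in $[1,\infty]$ and output exponents in $(0,\infty]$: bounds $K_0,K_1$ at two triples of reciprocal exponents give the bound $K_0^{1-\vartheta}K_1^\vartheta$ at their convex combination with weights $1-\vartheta,\vartheta$ [G, §7.2].

## 2. Smoothing for the circle

In this section $d=1$.

**Lemma 3.** *Let $U,V\in L^2(\mathbb R)$, let $a,b\in\mathbb R$, and suppose $N=\sqrt{a^2+b^2}>0$. Then*
$$\Big|\int_0^{2\pi}\!\!\int_{\mathbb R}U(r\sin\theta)\,V(r\cos\theta)\,e^{i(a\cos\theta+b\sin\theta)}\,dr\,d\theta\Big|\lesssim N^{-1/13}\|U\|_2\|V\|_2 .$$

*Proof.* By reflecting $U,V$ and changing the signs of $a,b$, it suffices to treat the region $r>0$, $0<\theta<\pi/2$. Let $\widetilde U$ be the Mellin transform of $U$, that is, the Fourier transform of $t\mapsto e^{t/2}U(e^t)$. Then $\|\widetilde U\|_2\lesssim\|U\|_2$. The substitution $r=e^t$ and Parseval's identity give
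$$\int_0^\infty U(r\sin\theta)V(r\cos\theta)\,dr=\frac1{2\pi}\int_{\mathbb R}\widetilde U(\tau)\widetilde V(-\tau)\,\frac{(\tan\theta)^{i\tau}}{\sqrt{\sin\theta\cos\theta}}\,d\tau .$$
By Fubini and Cauchy–Schwarz, it is enough to show that, uniformly in $\tau\in\mathbb R$,
$$\Big|\int_0^{\pi/2}\frac{e^{i\phi(\theta)}\,d\theta}{\sqrt{\sin\theta\cos\theta}}\Big|\lesssim N^{-1/13},\qquad\phi=a\cos\theta+b\sin\theta+\tau\log\tan\theta.\tag{1}$$
This is trivial for $N\le1$, so let $N>1$. We have
$$\phi'=\frac{W}{\sin\theta\cos\theta},\qquad W=\tau+(b\cos\theta-a\sin\theta)\sin\theta\cos\theta .$$
The function $e^{3i\theta}W$ is a polynomial of degree six in $e^{i\theta}$, and its leading coefficient has modulus $N/8$. Thus $|W|=\frac N8\prod_{n=1}^6|e^{i\theta}-z_n|$ for some $z_n\in\mathbb C$.

The set of $\theta$ with $\min_n|e^{i\theta}-z_n|<\varepsilon$ has measure $O(\varepsilon)$, so it contributes $O(\varepsilon^{1/2})$ to (1). Its complement consists of $O(1)$ intervals. On these, $H=\sqrt{\sin\theta\cos\theta}/W$ satisfies $|H|\le8N^{-1}\varepsilon^{-6}$. Since $H^2$ is a quotient of trigonometric polynomials of bounded degree, $O(1)$ further cuts make $H$ monotone on each interval. The integrand in (1) equals $-iH\,(e^{i\phi})'$, so integration by parts bounds the contribution of each interval by $O(N^{-1}\varepsilon^{-6})$. Take $\varepsilon=N^{-2/13}$. ∎

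**Proposition 4.** *Let $\lambda\ge1$, and let $f,g$ be Schwartz functions on $\mathbb R^2$ with*
$$\|f\|_4,\ \|g\|_4,\ \|g\|_2\lesssim1,\qquad\|\partial_xf\|_4,\ \|\partial_yg\|_4\lesssim\lambda,\qquad\iint\frac{|\hat f(\xi,\eta)|^2}{|\xi|}\,d\xi\,d\eta\lesssim\frac1\lambda .$$
*Then $\|A(f,g)\|_2\lesssim\lambda^{-1/162}$.*

*Proof.* **Step 1: replace the circle by its tangent lines.** Put $\delta=\lambda^{-2/3}$. Let $\theta$ be uniform on $[0,2\pi]$, and let $s$ be an independent centred Gaussian variable of variance $\delta^2$. Define
$$u_s=\cos\theta-s\sin\theta,\qquad v_s=\sin\theta+s\cos\theta,$$
$$L_\theta(f,g)(x,y)=\mathbb E_s\,f(x+u_s,y)\,g(x,y+v_s),$$
$$\Phi(w)=\mathbb E_\theta\,\big\|L_\theta\big(f(\cdot+w),g\big)\big\|_2^2,\qquad w\in\mathbb R^2 .$$
The function $\Phi$ is nonnegative. It is continuous because translation is continuous in $L^4$.

For fixed $s$, the point $(u_s,v_s)$ is uniformly distributed on the circle of radius $\sqrt{1+s^2}$. Hence $\mathbb E_\theta L_\theta=\mathbb E_sA_{\sqrt{1+s^2}}$. Minkowski's and Hölder's inequalities give $\|\partial_tA_t(f,g)\|_2\lesssim\lambda$. Since $\sqrt{1+s^2}-1\le s^2$, we obtain
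$$\|A(f,g)\|_2\lesssim\lambda\delta^2+\Phi(0)^{1/2}=\lambda^{-1/3}+\Phi(0)^{1/2}.\tag{2}$$

**Step 2: $\Phi$ is small in the mean.** The substitution $(x',y')=(x,y)+w$ gives
$$\int\Phi=\mathbb E_\theta\int_{\mathbb R^4}\big|\mathbb E_s\,f(x'+u_s,y')\,g(x,y+v_s)\big|^2\,dx'\,dy\,dx\,dy'.$$
Fix $x$ and $y'$. The expression inside the modulus is a Fourier multiplier applied to the function $(x',y)\mapsto f(x',y')g(x,y)$. Its symbol satisfies
$$\mathbb E_\theta\big|\mathbb E_s\,e^{i(\xi u_s+\eta v_s)}\big|^2=\mathbb E_\theta\,e^{-\delta^2(\eta\cos\theta-\xi\sin\theta)^2}=\mathbb E_\theta\,e^{-\delta^2(\xi^2+\eta^2)\sin^2\theta}\lesssim\frac1{\delta|\xi|}.$$
By Plancherel's theorem,
$$\|\hat\Phi\|_\infty\le\int\Phi\lesssim\frac{\|g\|_2^2}{\delta}\iint\frac{|\hat f|^2}{|\xi|}\lesssim\frac1{\lambda\delta}=\lambda^{-1/3}.\tag{3}$$

**Step 3: $\Phi$ varies slowly.** We claim that
$$\int_{\mathbb R^2}|\zeta|^{1/13}\,|\hat\Phi(\zeta)|\,d\zeta\lesssim1.\tag{4}$$
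Put
$$F_h(x,y)=f(x-h,y)\overline{f(x+h,y)},\qquad G_k(x,y)=g(x,y+k)\overline{g(x,y-k)} .$$
Expand the square in $\Phi$ using two independent copies of $s$, and write these as $m+r$ and $m-r$. Then $m$ and $r$ are independent centred Gaussians of variance $\delta^2/2$, and
$$\Phi(w)=\mathbb E_{m,\theta,r}\int_{\mathbb R^2}F_{r\sin\theta}\big(z+w+(u_m,0)\big)\,G_{r\cos\theta}\big(z+(0,v_m)\big)\,dz .$$
The functions $F_h,G_k$ are bounded in $L^1$, so Fubini's theorem gives
$$\hat\Phi(\zeta)=\mathbb E_{m,\theta,r}\ \hat F_{r\sin\theta}(\zeta)\,\hat G_{r\cos\theta}(-\zeta)\,e^{i(\zeta_1u_m-\zeta_2v_m)} .$$
The phase equals $a\cos\theta+b\sin\theta$, where $a=\zeta_1-m\zeta_2$ and $b=-m\zeta_1-\zeta_2$. Thus $a^2+b^2=(1+m^2)|\zeta|^2\ge|\zeta|^2$. The density of $r$ factors as
$$(\pi\delta^2)^{-1/2}e^{-r^2/\delta^2}=\rho(r\sin\theta)\,\rho(r\cos\theta),\qquad\rho(h)=(\pi\delta^2)^{-1/4}e^{-h^2/\delta^2},$$
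and $\|\rho\|_2\le1$. Applying Lemma 3 for each fixed $m$ and $\zeta\ne0$, we get
$$|\zeta|^{1/13}|\hat\Phi(\zeta)|\lesssim\big\|\rho(h)\hat F_h(\zeta)\big\|_{L^2(dh)}\,\big\|\rho(k)\hat G_k(-\zeta)\big\|_{L^2(dk)} .$$
By Cauchy–Schwarz and Plancherel, the integral of the right side over $\zeta$ is at most a constant times
$$\sup_h\|F_h\|_2\,\sup_k\|G_k\|_2\le\|f\|_4^2\|g\|_4^2\lesssim1 .$$
This proves (4).

**Conclusion.** By Fourier inversion, (3) and (4), for every $R>0$,
$$\Phi(0)\le\int_{|\zeta|\le R}|\hat\Phi|+\int_{|\zeta|>R}|\hat\Phi|\lesssim R^2\lambda^{-1/3}+R^{-1/13}.$$
The choice $R=\lambda^{13/81}$ gives $\Phi(0)\lesssim\lambda^{-1/81}$. Now apply (2). ∎

## 3. Proof of Theorem 2

Fix a nonzero $\varphi\in C_c^\infty(\mathbb R^d)$ with $\varphi\ge0$ and support in $\{|x|\le1/4\}$. Let $\psi$ be its Laplacian. Then $\hat\varphi\ne0$ for $|\xi|\le4$, and $\hat\psi\neq0$ for $0<|\xi|\le4$. Also $|\hat\psi(\xi)|\lesssim|\xi|^{1/2}$ for all $\xi$. For $\lambda\ge1$ put $\varphi_\lambda=\lambda^d\varphi(\lambda\,\cdot)$, define $\psi_\lambda$ likewise, and set
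$$T_\lambda(f,g)=A(\psi_\lambda*f,\ \varphi_\lambda*g).$$
We use two standard observations.

**Localisation.** Let $T$ be $A$ or $T_\lambda$, and let $p_1,p_2<\infty$ and $q\ge p$. Suppose that $\|T(f,g)\|_q\le K\|f\|_{p_1}\|g\|_{p_2}$ whenever each of $f,g$ is supported in a unit cube. Then $T:L^{p_1}\times L^{p_2}\to L^p$ has norm $O(K)$.

To see this, tile $\mathbb R^{2d}$ by unit cubes. The function $T(f1_Q,g1_{Q'})$ is supported within distance 2 of both $Q$ and $Q'$. Hence
$$\|T(f,g)\|_p^p\lesssim K^p\sum_{\operatorname{dist}(Q,Q')\le4}\|f1_Q\|_{p_1}^p\|g1_{Q'}\|_{p_2}^p\lesssim K^p\|f\|_{p_1}^p\|g\|_{p_2}^p$$
by Hölder's inequality, first on each support and then in the sum.

**Slicing** (as in [JL]). Let $d\ge2$. The measure $\sigma$ is invariant under rotations of $u$ alone, so
$$A_t(f,g)(x,y)=\int S_{t|u|}f(x,y)\,g(x,y+tv)\,d\sigma(u,v).\tag{5}$$
Under $\sigma$, each of $u,v$ has the *bounded* density $c_d(1-|\cdot|^2)^{(d-2)/2}$ on the unit ball of $\mathbb R^d$.

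**Lemma 5.** *If $(1/p_1,1/p_2)\in\Omega_d$, then $A:L^{p_1}\times L^{p_2}\to L^p$ is bounded. Hence so is $T_\lambda$, uniformly in $\lambda$.*

*Proof.* At $(0,0)$, $(1,0)$ and $(0,1)$ the bound is trivial. With $q=(2d+1)/(2d)$, a translation in $x$ and (F1) give
$$\|A(f,g)\|_1\le\int|f|\,(|g|*\sigma)\lesssim\|f\|_q\|g\|_q .$$
Localisation gives the bound at $(\frac{2d}{2d+1},\frac{2d}{2d+1})$. For $d\ge2$, (5) implies
$$|A(f,g)(x,y)|\lesssim S_*f(x,y)\int_{|v|\le1}|g(x,y+v)|\,dv .$$
By (F2) and Hölder's inequality, the bound holds at $(\alpha,1)$ for $0\le\alpha<\frac{d-1}d$. By symmetry it holds at $(1,\alpha)$. Now apply (F4). ∎

Next we show that the norm of $T_\lambda$ decays at one point of $\Omega_d$.

*The case $d=1$.* Let $f,g$ be smooth, each supported in a unit square, with $\|f\|_4=\|g\|_4=1$. Then $\|f\|_2,\|g\|_2\le1$. The pair $\psi_\lambda*f$, $\varphi_\lambda*g$ satisfies the hypotheses of Proposition 4, by Young's inequality and the bound $|\hat\psi(\xi/\lambda)|^2\lesssim|\xi|/\lambda$. By density and localisation,
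$$\|T_\lambda\|_{L^4\times L^4\to L^2}\lesssim\lambda^{-1/162}.$$

*The case $d\ge2$.* The multiplier of $S_r$ is $O((r|\xi|)^{-1/2})$. Hence $\|S_r(\psi_\lambda*f)\|_2\lesssim(r\lambda)^{-1/2}\|f\|_2$. By (5) and Cauchy–Schwarz,
$$\|T_\lambda\|_{L^2\times L^2\to L^1}\lesssim\int_{|u|\le1}(\lambda|u|)^{-1/2}\,du\lesssim\lambda^{-1/2}.$$

The set $\Omega_d$ is open and convex. Interpolating with Lemma 5 therefore gives $\|T_\lambda\|_{L^{p_1}\times L^{p_2}\to L^p}\lesssim\lambda^{-c}$ at each of its points, with $c>0$ depending on the point.

Now let $f,g$ be as in Theorem 2. If $\lambda<1$, Lemma 5 suffices. If $\lambda\ge1$, divide $\hat f$ by $\hat\psi(\xi/\lambda)$ and $\hat g$ by $\hat\varphi(\eta/\lambda)$. Near the respective supports, these reciprocals agree with dilates of fixed $C_c^\infty$ functions. So $f=\psi_\lambda*f_0$ and $g=\varphi_\lambda*g_0$, with $\|f_0\|_{p_1}\lesssim\|f\|_{p_1}$ and $\|g_0\|_{p_2}\lesssim\|g\|_{p_2}$. Since $A(f,g)=T_\lambda(f_0,g_0)$, the estimate follows. The other case follows by exchanging $x$ and $y$. ∎

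## 4. Proof of Theorem 1

Let $P_j$ be the operator on $\mathbb R^d$ with multiplier $\chi(2^{-j}\xi)$, where $\chi$ is smooth, equals 1 for $|\xi|\le1$ and vanishes for $|\xi|\ge2$. Put $\Delta_j=P_j-P_{j-1}$ and $\widetilde\Delta_j=P_{j+1}-P_{j-2}$, so that $\widetilde\Delta_j\Delta_j=\Delta_j$. For $k,l\ge1$, Theorem 2 and scaling give
$$\|A_{2^{-j}}(\widetilde\Delta_{j+k}f,\widetilde\Delta_{j+l}g)\|_p\lesssim\kappa_{kl}\|f\|_{p_1}\|g\|_{p_2},\qquad\kappa_{kl}=2^{-c\max(k,l)}.\tag{6}$$

Fix $J$, and let $B$ be the best constant in
$$\Big\|\sup_{|j|\le J}|A_{2^{-j}}(f,g)|\Big\|_p\le B\|f\|_{p_1}\|g\|_{p_2}.$$
It is finite by Lemma 5. We will show that
$$B\lesssim(1+B)^{2/3}\tag{7}$$
with a constant independent of $J$. Then $B\lesssim1$, and Theorem 1 follows by monotone convergence. By density it suffices to consider Schwartz functions with $\|f\|_{p_1}=\|g\|_{p_2}=1$.

**Low frequencies.** We have
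$$A_{2^{-j}}(f,g)=A_{2^{-j}}(P_jf,g)+A_{2^{-j}}(f,P_jg)-A_{2^{-j}}(P_jf,P_jg)+\sum_{k,l\ge1}A_{2^{-j}}(\Delta_{j+k}f,\Delta_{j+l}g).$$
Let $\mu$ be the common distribution of $u$ and $v$ under $\sigma$. Then $\hat\mu(\xi)=\hat\sigma(\xi,0)=O(|\xi|^{-1/2})$. Let $M_\mu$ be the corresponding operator in (F3). For $|u|\le1$ we have $|P_jf(x+2^{-j}u,y)|\lesssim Mf(x,y)$, and similarly for $g$. So the first three terms are bounded, uniformly in $j$, by a constant times
$$Mf\cdot M_\mu g+M_\mu f\cdot Mg+Mf\cdot Mg .$$
This function has $L^p$ norm $O(1)$.

**High frequencies.** Fix $k,l\ge1$ and $0<\varepsilon\le1$. Let
$$F=\Big(\sum_j|\Delta_jf|^2\Big)^{1/2},\qquad G=\Big(\sum_j|\Delta_jg|^2\Big)^{1/2},$$
so that $\|F\|_{p_1},\|G\|_{p_2}\lesssim1$. Let $f_j$ equal $\Delta_jf$ where $|\Delta_jf|>\varepsilon F$, and zero elsewhere. Then
$$|f_j|\le F,\qquad|\Delta_jf-f_j|\le\varepsilon F,\qquad\sum_j|f_j|\le F/\varepsilon .\tag{8}$$
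The first two inequalities give $|\widetilde\Delta_jf_j|\lesssim MF$ and $|\Delta_jf-\widetilde\Delta_jf_j|\lesssim\varepsilon MF$. Define $g_j$ in the same way. Since $\sigma$ is positive,
$$|A_{2^{-j}}(\Delta_{j+k}f,\Delta_{j+l}g)|\le|A_{2^{-j}}(\widetilde\Delta_{j+k}f_{j+k},\widetilde\Delta_{j+l}g_{j+l})|+C\varepsilon\,A_{2^{-j}}(MF,MG).$$

Take the supremum over $|j|\le J$ and then the $L^p$ norm. The last term contributes $O(\varepsilon B)$, by the definition of $B$. In the first term on the right, replace the supremum by an $\ell^p$ sum. By (6), Hölder's inequality and the last inequality in (8), this term contributes at most a constant times
$$\kappa_{kl}\Big(\sum_j\|f_j\|_{p_1}^{p_1}\Big)^{1/p_1}\Big(\sum_j\|g_j\|_{p_2}^{p_2}\Big)^{1/p_2}\le\kappa_{kl}\Big\|\sum_j|f_j|\Big\|_{p_1}\Big\|\sum_j|g_j|\Big\|_{p_2}\lesssim\frac{\kappa_{kl}}{\varepsilon^2}.$$
Choosing $\varepsilon=(\kappa_{kl}/(1+B))^{1/3}$, we obtain
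$$\Big\|\sup_{|j|\le J}|A_{2^{-j}}(\Delta_{j+k}f,\Delta_{j+l}g)|\Big\|_p\lesssim\kappa_{kl}^{1/3}(1+B)^{2/3}.$$
Sum over $k,l\ge1$, using the subadditivity of $\|\cdot\|_p^{\min(1,p)}$, and add the low frequency terms. This proves (7), and hence Theorem 1. ∎

## Appendix. The full maximal function

This appendix is not used above. It follows the ideas of [JL, BCSS], and we claim no novelty for it. Put $\mathfrak M(f,g)=\sup_{t>0}|A_t(f,g)|$, and read $L^{\infty,1}$ as $L^\infty$.

**Theorem 6** ([BCS, Theorem 1.1]). *Let $1\le p_1,p_2\le\infty$.*

*(a) $\mathfrak M:L^{p_1}\times L^{p_2}\to L^p$ is bounded if $d\ge2$, $p>\frac d{2d-1}$ and $p_1,p_2>1$, or if $d=1$ and $p_1,p_2>2$.*

*(b) $\mathfrak M:L^{p_1,1}\times L^{p_2,1}\to L^{p,\infty}$ is bounded if $d\ge3$ and $p=\frac d{2d-1}$; if $d=2$, $p=\frac23$ and $1<p_1,p_2<2$; or if $d=1$ and $\min(p_1,p_2)=2$.*

The condition $p_1,p_2>1$ in (a) is not stated in [BCS], but it is necessary. Let $p_1=1$, and take
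$$f=1_{\{|x|<1,\ |y|<R\}},\qquad g=|x|^{-d/p_2}1_{\{2<|x|<R,\ |y|<3R\}} .$$
The choice $t=2|x|$ gives $\mathfrak M(f,g)\gtrsim|x|^{-d/p}$ for $2<|x|<R$, $|y|<R$. Hence $\|\mathfrak M(f,g)\|_p\gtrsim(\log R)\|f\|_1\|g\|_{p_2}$ for large $R$.

*Proof for $d=1$.* Let $f=1_E$, $g=1_{E'}$ and $\varepsilon>0$, and consider the arc $|\theta|\le\pi/4$. Where $|\theta|\le\varepsilon$, discard $f$ and substitute $v=\sin\theta$. Elsewhere, discard $g$ and substitute $u=\cos\theta$. The arc contributes $O(\varepsilon M1_{E'}+\varepsilon^{-1}M1_E)$. Optimising in $\varepsilon$ and treating the other three arcs by symmetry, we get $\mathfrak M(1_E,1_{E'})\lesssim(M1_E\cdot M1_{E'})^{1/2}$. By the layer cake formula,
$$\mathfrak M(f,g)\lesssim\mathcal Nf\cdot\mathcal Ng,\qquad\mathcal Nh=\int_0^\infty\big(M1_{\{|h|>\alpha\}}\big)^{1/2}d\alpha .$$
The operator $\mathcal N$ is quasilinear and bounded on $L^\infty$. It maps $L^{2,1}$ to $L^{2,\infty}$, because $M$ is of weak type $(1,1)$ and $L^{2,\infty}$ is normable. By Marcinkiewicz interpolation it is bounded on $L^q$ for $q>2$. Hölder's inequality, in its strong and weak forms, finishes the proof.

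*Proof for $d\ge2$.* Average (5) over rotations of $v$ and apply Hölder's inequality. For $1\le r\le\infty$ this gives
$$\mathfrak M(f,g)\lesssim\mathcal N_rf\cdot\mathcal N_{r'}g,\qquad\mathcal N_rh=\sup_{t>0}\big\|S_{t|u|}|h|\big\|_{L^r(|u|\le1)} .$$
Define $q_r$ by $1/q_r=1-1/(dr')$, so that $1/q_r+1/q_{r'}=(2d-1)/d$. It suffices to prove
$$\mathcal N_r:L^{q_r,1}\to L^{q_r,\infty}\qquad\text{unless }(d,r)=(2,\infty).\tag{9}$$
Indeed, (b) then follows from Hölder's inequality for weak spaces. In (a) we can choose $1<r<\infty$ with $p_1>q_r$ and $p_2>q_{r'}$, and interpolate (9) with the trivial $L^\infty$ bound.

For $r=1$, (9) holds because $\mathcal N_1\lesssim M$. For $r=\infty$ and $d\ge3$, it is Bourgain's endpoint bound $S_*:L^{d/(d-1),1}\to L^{d/(d-1),\infty}$ [B1]. For $r>1$ it suffices to test (9) on indicator functions. By Hölder's inequality, the values of $1/r$ for which it holds therefore form an interval. This leaves only the case $d=2$, $2\le r<\infty$, $h=1_E$.

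In this case $\mathcal N_rh\lesssim\sup_j\|S_{2^{-j}s}h\|_{L^r_s}$, where $s$ ranges over $[1,2]$. Let $k\ge0$. The kernel of $S_sP_k$ is $O\big(2^k(1+2^k||x|-s|)^{-10}\big)$. So $S_{2^{-j}s}P_{j+k}h$ is $O(Mh)$ in $L^1_s$ and $O(2^kMh)$ in $L^\infty_s$. Hence it is $O(2^{k/r'}Mh)$ in $L^r_s$.

The multiplier of $S_s\Delta_l$ is $O(2^{-l/2})$, and its $s$-derivative is $O(2^{l/2})$. Combine this with the Sobolev inequality
$$\|U\|_{L^r_s}\lesssim2^{l(1/2-1/r)}\big(\|U\|_{L^2_s}+2^{-l}\|U'\|_{L^2_s}\big).$$
Replacing the supremum by an $\ell^2$ sum and using Plancherel's theorem, we get
$$\Big\|\sup_j\|S_{2^{-j}s}\Delta_{j+l}h\|_{L^r_s}\Big\|_2\lesssim2^{-l/r}\|h\|_2 .$$
Summing over $l>k$ yields
$$|\{\mathcal N_r1_E>\alpha\}|\lesssim\big(2^{k/r'}\alpha^{-1}+2^{-2k/r}\alpha^{-2}\big)|E| .$$
Only $\alpha\lesssim1$ matters. Choosing $k\ge0$ with $2^{k(1+1/r)}\approx1/\alpha$ gives the bound $\alpha^{-q_r}|E|$, which proves (9). ∎
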